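\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cW}{\overline{\mathcal{W}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp asymptotics of the weak IAMCF]{Sharp asymptotics of the weak inverse anisotropic mean curvature flow for arbitrary norms}
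\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate at which the weak inverse anisotropic mean curvature flow in $\R^n$ approaches an expanding Wulff shape. The anisotropy $F$ is any norm, possibly crystalline, and the initial set is any bounded Lipschitz domain. After a translation, the arrival time differs from that of the Wulff solution by $O(|x|^{-\mu(F)})$, where $1+n^{-3}\leq\mu(F)\leq 2n/(n-1)$. The estimate is scale invariant, its constant depends only on $n$, and the exponent is optimal for every norm. In particular the level sets approach Wulff shapes without rescaling. This strengthens the theorem of Gao, Wei and Zhou, who obtained an error $o(1)$ for smooth uniformly elliptic norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
A family of closed hypersurfaces in $\R^n$, $n\geq2$, with mean curvature $H>0$ and outer normal $\nu$ moves by inverse mean curvature flow if
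\[
\partial_tX=H^{-1}\nu .
\]
Star-shaped solutions exist for all time and become round after rescaling, by the work of Gerhardt \cite{Ge90} and Urbas \cite{Ur90}. Scheuer \cite{Sc16} proved that they approach expanding spheres even without rescaling. For general initial data, Huisken and Ilmanen introduced a weak level set flow and proved that it is asymptotically round \cite{HI01} and eventually smooth \cite{HI08}. See \cite{BFM24} for asymptotically conical manifolds, and \cite{Ha19} for quantitative results obtained by reflection.

Now let $F$ be a norm on $\R^n$ with dual norm $F^\circ$. Its Wulff shapes are the sets $\W_r(a)=\{F^\circ(\cdot-a)<r\}$, and we write $\W_r=\W_r(0)$ and $\W=\W_1$. In level set form, the inverse anisotropic mean curvature flow (IAMCF) of a bounded domain $\Omega$ is
\begin{equation}\label{eq:flow}
\Div\big(DF(Du)\big)=F(Du)\ \text{ in }\R^n\setminus\overline\Omega,\qquad u=0\ \text{ on }\Omega,\qquad u\to\infty\ \text{ at infinity}.
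\end{equation}
One calls $F$ a \emph{Minkowski norm} if, away from the origin, it is smooth and $D^2(F^2)>0$. For these norms, Xia \cite{Xia17} treated smooth star-shaped solutions, and Della Pietra, Gavitone and Xia \cite{DGX23} constructed weak solutions by Moser's $p$-harmonic approximation \cite{M07}. Cabezas-Rivas, Moll and Solera \cite{CMS24} constructed weak solutions for all norms and Lipschitz domains. The definition is recalled in \S\ref{sec:weak}. The anisotropic perimeter $P_F$ grows exponentially along the flow, so there is a number $r_0>0$ with
\begin{equation}\label{eq:perimeter}
P_F(\{u\leq t\})=e^t\,r_0^{n-1}P_F(\W)\quad\text{for a.e. }t>0.
\end{equation}
We put $\gamma=-(n-1)\log r_0$. For Minkowski norms and smooth domains, $\gamma=\log(P_F(\W)/P_F(\Omega^*))$, where $\Omega^*$ is the strictly outward $F$-minimizing hull \cite{DGX23}. Gao, Wei and Zhou identified the leading term of $u$ in this case.

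\begin{theorem}[\cite{GWZ25}]\label{thm:GWZ}
If $F$ is a Minkowski norm and $\partial\Omega$ is smooth, then
\[
u(x)=(n-1)\log F^\circ(x)+\gamma+o(1)\quad\text{as }|x|\to\infty .
\]
\end{theorem}

They later proved that, under the same hypotheses, the weak flow is eventually smooth \cite{GWZ26}. Xia's exponential convergence \cite{Xia17} then turns $o(1)$ into some negative power of $|x|$. These arguments use the strong maximum principle and estimates that depend on the ellipticity and the higher derivatives of $F$. They do not identify the rate, and they do not apply when $\W$ has a corner or a flat face.

\subsection{Sharp asymptotic behaviour}
For a function $f$ on $\Sp$, extended $1$-homogeneously, let $A[f](\xi)$ be the restriction of $D^2f(\xi)$ to $\xi^\perp$. The Hilbert--Brunn--Minkowski operator \cite{KM22} of a Minkowski norm is
\begin{equation}\label{eq:L}
\LL\phi=\frac1{n-1}\tr\big(A[F]^{-1}A[F\phi]\big)-\phi .
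\end{equation}
It is symmetric with respect to the normalized cone-volume measure $\sigma$ of $\W$. Dilations and translations of $\W$ give the eigenfunctions $1$ and $\xi_i/F(\xi)$ of $-\LL$, with eigenvalues $0$ and $1$. Let $\mu(F)$ be the least eigenvalue of $-\LL$ on the orthogonal complement of these $n+1$ functions. For the Euclidean norm, $\mu=2n/(n-1)$.

\begin{theorem}\label{thm:main}
Let $n\geq2$. The function $\mu$ extends continuously to all norms on $\R^n$, and
\begin{equation}\label{eq:murange}
1+n^{-3}\leq\mu(F)\leq\frac{2n}{n-1}.
\end{equation}
There is a constant $C=C(n)$ such that the following holds for every norm $F$.
\begin{enumerate}
\item[(i)] Let $u$ be the weak IAMCF starting from a Lipschitz domain $\Omega\subset\W_R$. Then there is a point $a\in\W_{CR}$ such that, for a.e. $x$ with $F^\circ(x)\geq CR$,
\begin{equation}\label{eq:main}
\big|u(x)-(n-1)\log F^\circ(x-a)-\gamma\big|\leq C\Big(\frac{R}{F^\circ(x)}\Big)^{\mu(F)} .
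\end{equation}
\item[(ii)] The exponent is optimal: there is a bounded convex domain for which no choice of $a$ makes the left-hand side of \eqref{eq:main} $o(F^\circ(x)^{-\mu(F)})$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:GWZ} holds for every norm, with error $O(1/|x|)$. Since $\mu>1$, the centre $a$ is unique. Moreover, with $r=r_0e^{t/(n-1)}$, for large $t$ and up to null sets,
\[
\W_{r-\delta}(a)\subset\{u\leq t\}\subset\W_{r+\delta}(a),\qquad\delta=O(r^{1-\mu(F)})\longrightarrow0 .
\]
This extends Scheuer's unrescaled convergence to weak and crystalline flows. The upper bound in \eqref{eq:murange} is due to Milman \cite{Mi21}, and the lower bound follows from an argument of Kolesnikov and Milman \cite{KM22}. The continuity of $\mu$ will be deduced from the flow. For related questions about the spectrum at nonsmooth bodies, see \cite{Mi21,HuI26}.

The classification of flows issuing from a point, proved in \cite{GWZ25} for Minkowski norms, also extends.

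\begin{corollary}\label{cor:liouville}
Let $F$ be any norm. Let $u$ be a continuous weak solution of the equation in \eqref{eq:flow} on $\R^n\setminus\{0\}$, with compact level sets and $u\to\infty$ at infinity. Then $u-(n-1)\log F^\circ$ is constant.
\end{corollary}

The best exponent common to all norms is governed by the centered logarithmic Brunn--Minkowski inequality. In midpoint form, it says that convex bodies $K,L$ with centroids at the origin and support functions $h_K,h_L$ satisfy
\begin{equation}\label{eq:logBM}
\big|\{x:\ x\cdot\xi\leq\sqrt{h_K(\xi)h_L(\xi)}\ \text{ for all }\xi\}\big|\geq\sqrt{|K||L|}.
\end{equation}
A proof has been posted by Liu, Sun and Xiong \cite{LSX26}, building on the preprint \cite{OAI26} about symmetric bodies. We use \eqref{eq:logBM} only in the next statement, where we list it as a hypothesis.

\begin{corollary}\label{cor:universal}
Assume \eqref{eq:logBM}. Then $\mu(F)\geq n/(n-1)$ for every norm, with equality when $\W$ is a cube. Hence $n/(n-1)$ is the largest exponent with which \eqref{eq:main} holds for all norms.
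\end{corollary}

\subsection{A monotonicity formula for the convex hull}
We prove Theorem \ref{thm:main} for Minkowski norms with constants that depend only on $n$, and then pass to the limit. Neither parabolic regularity nor reflection is available with this uniformity. We start instead from a monotonicity formula for the anisotropic mean width $w(K)=\int (h_K/F)\,d\sigma$, which satisfies $w(\cW_r)=r$.

\begin{theorem}\label{thm:mono}
Let $F$ be a Minkowski norm. For $r\geq r_0$ let $K_r$ be the closed convex hull of $\{u\leq(n-1)\log(r/r_0)\}$. Then $w(K_r)-r$ is nonnegative and nonincreasing.
\end{theorem}

The normalized support function of $K_r$ is a subsolution of the heat equation of $\LL$, and $w(K_r)/r-1$ bounds its total defect from being a solution. When the flow is $\eps$-close to a Wulff shape, we show that this defect becomes $O(\eps^{3/2})$. This linearizes the flow in $L^2(\sigma)$, uniformly in $F$. Two estimates of Alexandrov--Bakelman--Pucci type, with translated Wulff shapes as barriers, then lead from integral bounds back to uniform ones. They follow the method of Krylov and Tso \cite{Tso85}, and the Jacobian is that of the anisotropic Heintze--Karcher inequality \cite{HLMG09}. The resulting iteration is in the spirit of Savin's work \cite{Sa07}.

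Section \ref{sec:prelim} contains background and a stability lemma. Section \ref{sec:hull} treats the convex hull, and Section \ref{sec:uniform} the spectral bounds and the two maximum principles. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $m=n-1$. The letters $C,c$ denote positive constants that depend only on $n$, and $C_\theta$ may also depend on $\theta$. Convergence of norms means uniform convergence on $\Sp$. Minkowski norms are dense among all norms.

\subsection{Norms and convex bodies}
We refer to \cite{Sch14} for convex geometry. The norm $F$ is the support function of $\W$. The anisotropic perimeter is $P_F(E)=\int_{\partial^*E}F(\nu)\,d\HH^m$, so that $P_F(\W)=n|\W|$. If $S_K$ denotes the surface area measure of $K$, then $\sigma=FS_\W/(n|\W|)$ is a probability measure. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$.

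The number $|\W|w(K)$ is the mixed volume $V(K,\W,\dots,\W)$, so $w$ is translation invariant. By the Alexandrov--Fenchel inequalities, compact convex sets satisfy
\begin{equation}\label{eq:AF}
\Big(\frac{|K|}{|\W|}\Big)^{1/n}\leq\Big(\frac{P_F(K)}{P_F(\W)}\Big)^{1/m}\leq w(K).
\end{equation}
If the outer terms are equal and positive, then $K$ is a closed Wulff shape. The first inequality is Wulff's, and it holds for all bounded sets of finite perimeter.

The longest chord of $\W$ parallel to $x\neq0$ has length $2|x|/F^\circ(x)$. Cauchy's projection formula therefore gives
\begin{equation}\label{eq:linear}
\int\frac{|x\cdot\xi|}{F(\xi)}\,d\sigma(\xi)\geq\frac{F^\circ(x)}n .
\end{equation}
In particular, if $0\in K$ then $K\subset\cW_{2nw(K)}$.

If $F$ is a Minkowski norm, then $dS_\W=\det A[F]\,d\xi$ and
\begin{equation}\label{eq:dual}
F(DF^\circ(x))=1,\qquad DF(DF^\circ(x))=x/F^\circ(x).
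\end{equation}
The operator $\LL$ is then elliptic with no zeroth order term, and its spectrum is invariant under linear changes of variables \cite{KM22}. The semigroup $T_\tau=e^{\tau\LL}$ preserves order, constants and $\sigma$-integrals. Let $\Pi$ be the orthogonal projection of $L^2(\sigma)$ onto the complement of the span of $1$ and the $\xi_i/F$. Then $\|\Pi T_\tau\phi\|_2\leq e^{-\mu\tau}\|\Pi\phi\|_2$.

\subsection{The weak flow for an arbitrary norm}\label{sec:weak}
Let $\B$ be the space of locally bounded functions in $BV_{\rm loc}(\R^n)$ whose derivative has no jump part. We use precise representatives. These functions obey the usual chain rule, and $Du=Dv$ on $\{u=v\}$ \cite[\S\S3.9--3.10]{AFP}. By $F(Du)$ we mean the measure $F(Du/|Du|)\,|Du|$.

\begin{definition}
A function $u\in\B$ is a solution outside a measurable set $Z$ if
\begin{equation}\label{eq:weak}
\int\big[F(Du+D\psi)-F(Du)+\psi F(Du)\big]\geq0
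\end{equation}
for every compactly supported $\psi\in\B$ that vanishes a.e. on $Z$. It is a weak IAMCF starting from $\Omega$ if it is a solution outside $\Omega$, $u\geq0$, $u=0$ on $\Omega$, and $u\to\infty$ at infinity.
\end{definition}

The integrand is concentrated on $\{\psi\neq0\}$, so being a solution outside $Z$ depends only on the values of $u$ outside $Z$. For locally Lipschitz $u$ and smooth $\Omega$, cutting off and mollifying $\psi$ shows that \eqref{eq:weak} is the minimizing property of \cite{HI01,DGX23}. In Corollary \ref{cor:liouville} we mean that $u\in BV_{\rm loc}(\R^n\setminus\{0\})$ and that \eqref{eq:weak} holds for $\psi$ compactly supported in $\R^n\setminus\{0\}$. We use the following two known results.

\begin{theorem}\label{thm:known}
\emph{(a) \cite{CMS24}} Let $F$ be a norm and $\Omega$ a bounded Lipschitz domain. There are a nonnegative $u\in\B$, vanishing on $\Omega$ and tending to $\infty$ at infinity, and a vector field $z$ with $F^\circ(z)\leq1$, such that $\Div z=(z,Du)=F(Du)$ in $\R^n\setminus\overline\Omega$. Here $(z,Du)$ is the Anzellotti pairing. The function $u$ is an $L^1_{\rm loc}$ limit of $(1-p)\log v_p$ as $p\to1$, where $v_p$ is the anisotropic $p$-capacitary potential of $\Omega$.

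\emph{(b) \cite{GWZ25}} If $F$ is a Minkowski norm, $1<p\leq2$, and $v>0$ is anisotropic $p$-harmonic in $\W_s(x)$, then $(p-1)F(D\log v)\leq C(n,F)/s$ in $\W_{s/2}(x)$.
\end{theorem}

The function in (a) satisfies \eqref{eq:weak}, because $F(Du+D\psi)\geq F(Du)+(z,D\psi)$ and $\int(z,D\psi)=-\int\psi F(Du)$ by the Gauss--Green formula. In the same way, the field $z=(x-a)/F^\circ(x-a)$ shows that the \emph{Wulff solution} $m\log_+(F^\circ(x-a)/s)$ is a weak IAMCF starting from $\W_s(a)$. We need (b) only to know that, for a Minkowski norm, $u$ is locally Lipschitz in $\R^n\setminus\overline\Omega$.

The next facts are standard \cite{HI01,DGX23,CMS24}. We derive them from \eqref{eq:weak} in the form that we need.

\begin{lemma}\label{lem:basic}
A weak IAMCF starting from $\Omega$ satisfies \eqref{eq:perimeter}, with
\begin{equation}\label{eq:cap}
r_0^mP_F(\W)=\inf\Big\{\int F(D\zeta):\ 0\leq\zeta\in\B\text{ compactly supported},\ \zeta=1\text{ on }\Omega\Big\}.
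\end{equation}
For $t\geq0$, the set $\{u\leq t\}$ has the least anisotropic perimeter among bounded sets containing it.
\end{lemma}
\begin{proof}
Small multiples of $\pm g(u)$, with $g\in C^1_c(0,\infty)$, are admissible in \eqref{eq:weak} and give $\int(g'+g)(u)F(Du)=0$. By the coarea formula, $P_F(\{u\leq t\})=P_0e^t$ for a.e. $t$. Wulff's inequality gives $P_0>0$.

Let $\zeta$ be as in \eqref{eq:cap} and let $g\in C^1_c[0,\infty)$ have $g(0)=1$. Testing with a small positive multiple of $g(u)-\zeta$ gives
\[
\int F(D\zeta)\geq P_0+\int\zeta F(Du).
\]
The right-hand side is at least $P_0$, and it is at least $P_0e^t$ if $\zeta=1$ on $\{u\leq t\}$. For $\zeta_\delta=\min\{1,(t+\delta-u)_+/\delta\}$ we have $\int F(D\zeta_\delta)\to P_0e^t$ as $\delta\to0$. The case $t=0$ proves \eqref{eq:cap}.

Now let $\eta\in C_c^\infty$ with $0\leq\eta\leq1$. The lower bound for $\zeta=\max\{\eta,\zeta_\delta\}$ gives $\int F(D\min\{\eta,\zeta_\delta\})\leq\int F(D\eta)+o(1)$. Let $\delta\to0$, and then let $\eta$ run through mollifications of $1_G$. By lower semicontinuity, $P_F(G\cap\{u\leq t\})\leq P_F(G)$ for every bounded set $G$.
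\end{proof}

By \eqref{eq:cap}, $r_0$ is continuous in $F$ and monotone in $\Omega$. If $\Omega$ is convex, then $r_0^mP_F(\W)=P_F(\Omega)$. In particular $r_0\leq R$ whenever $\Omega\subset\W_R$.

The following lemma makes the uniqueness argument of \cite{HI01} quantitative, so that the norm may vary.

\begin{lemma}[Comparison and stability]\label{lem:compare}
\emph{(i)} Let $u,v$ be solutions outside $Z$, with $u\to\infty$ at infinity. If $v\leq u$ a.e. on $Z$, then $v\leq u$ a.e. In particular the weak IAMCF is unique.

\emph{(ii)} If $F_j\to F$, then the corresponding flows starting from a fixed Lipschitz domain satisfy $u_j\to u$ in $L^1_{\rm loc}$.
\end{lemma}
\begin{proof}
Adding a constant to both functions, we assume $u\geq0$. We allow $v$ to be a solution for a norm $\tilde F$ with $|\tilde F-F|\leq\delta F$. Fix $\kappa>0$ and a $C^1$ function $\Lambda$ with $\Lambda(0)=0$ and $\Lambda'\geq1+3\kappa$, such that $f=v-\Lambda(u)\leq0$ outside a ball $B$. Note that $f\leq0$ on $Z$. Put
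\[
G(s)=s_+^3e^{s/\kappa},\qquad\Psi=(1+2\kappa)G',\qquad X=\Psi-G .
\]
Then $G\leq\kappa G'$ and $G'\leq\kappa G''$, so $\Psi$ and $X$ are nondecreasing.

Write $\alpha=F(Du)$ and $\beta=F(Dv)$. Test \eqref{eq:weak} for $u$ with $s\Psi(f)$, and for $v$ with $-sX(f)$, where $s>0$ is small. The chain rule and the triangle inequality give
\begin{align*}
0&\leq\int\big[\Psi'(f)(\beta-\Lambda'(u)\alpha)+\Psi(f)\alpha\big],\\
0&\leq\int\big[X'(f)(\Lambda'(u)\alpha-\beta)-X(f)\beta\big]+M\delta\,(\alpha+\beta)(B).
\end{align*}
Here $M$ depends only on $\kappa$, $\Lambda$ and bounds for $u,v$ on $B$. In the sum of these inequalities, $\alpha$ has coefficient $\Psi-\Lambda'G'\leq-\kappa G'$, and $\beta$ has coefficient $G'+G-\Psi\leq-\kappa G'$. Hence, with a larger $M$,
\begin{equation}\label{eq:stab}
\int F\big(D(G(f))\big)\leq M\delta\,(\alpha+\beta)(B).
\end{equation}

For (i), we have $\delta=0$, so $f\leq0$. We may take $\Lambda(t)=(1+3\kappa)t$ on any given interval $[0,T]$, growing fast enough afterwards. Now let $T\to\infty$ and $\kappa\to0$.

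For (ii), comparison with Wulff solutions shows that $u$ and $u_j$ equal $m\log_+|x|+O(1)$, uniformly in $j$. So we can take $\Lambda(t)=(1+3\kappa)t$ and a fixed ball $B$. The total variations on $B$ are bounded by \eqref{eq:perimeter}. By \eqref{eq:stab} and the Poincar\'e inequality, $(u_j-(1+3\kappa)u)_+\to0$ in $L^1$. The same holds with $u$ and $u_j$ exchanged, and $\kappa$ is arbitrary.
\end{proof}

\section{Evolution of the convex hull}\label{sec:hull}
In this section and the next, $F$ is a Minkowski norm and $u$ is the weak IAMCF starting from a bounded Lipschitz domain $\Omega$. We set $u=0$ on $\overline\Omega$, so that $u$ is lower semicontinuous. Define
\[
\rho=r_0e^{u/m},\qquad E_r=\{\rho\leq r\},\qquad K_r=\operatorname{conv}E_r,\qquad h(\xi,r)=h_{K_r}(\xi)\qquad(r\geq r_0).
\]
The sets $E_r$ are compact and $E_r=\bigcap_{s>r}E_s$. Thus $h$ is upper semicontinuous, and it is nondecreasing and right-continuous in $r$. For a.e. $r$ we have $P_F(E_r)=r^mP_F(\W)$. The dilated domain $\Omega/\lambda$ corresponds to the function $\rho(\lambda x)/\lambda$.

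Put
\[
y(r)=w(K_r)-r,\qquad\DD(r)=r^n-\frac{|E_r|}{|\W|},\qquad\phi_a(r)=\frac{h(\xi,r)-a\cdot\xi}{rF(\xi)}-1 .
\]
Then $\int\phi_a(r)\,d\sigma=y(r)/r$. Lemma \ref{lem:basic} gives $P_F(E_r)\leq P_F(K_r)$. So \eqref{eq:AF} and right-continuity imply $y\geq0$ and $\DD\geq0$.

Let $\omega(r;a)$ be the least $\eps\geq0$ such that
\[
\W_{(1-\eps)r}(a)\subset E_r\subset\cW_{(1+\eps)r}(a),
\]
and let $\omega(r)=\min_a\omega(r;a)$. Clearly $|\phi_a(r)|\leq\omega(r;a)$. Each of the two inclusions persists when $r$ increases, by Lemma \ref{lem:compare}(i) applied to $(u-m\log(r/r_0))_+$ and a Wulff solution. Hence $\omega(r;a)$ and $\omega(r)$ are nonincreasing.

We write $H[\chi]=\Div(DF(D\chi))$.

\begin{lemma}\label{lem:visc}
If a smooth function $\chi$ touches $\rho$ from below at $x_0\notin\overline\Omega$ and $D\chi(x_0)\neq0$, then $H[\chi]\leq mF(D\chi)/\chi$ at $x_0$. If it touches from above, the reverse inequality holds.
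\end{lemma}
\begin{proof}
Let $\varphi=m\log(\chi/r_0)$. After a fourth order perturbation the contact with $u$ is strict. Near $x_0$, put $\psi=(\varphi+\delta-u)_+$ in the first case and $\psi=-(u-\varphi+\delta)_+$ in the second, and extend by zero. On $\{\psi\neq0\}$ we have $Du+D\psi=D\varphi$, so \eqref{eq:weak} reads
\[
\int_{\{\psi\neq0\}}(1-\psi)F(Du)\leq\int_{\{\psi\neq0\}}F(D\varphi).
\]
Insert $F(Du)\geq F(D\varphi)-DF(D\varphi)\cdot D\psi$ and integrate by parts. This gives $\int(\psi-\psi^2/2)H[\varphi]\leq\int\psi F(D\varphi)$. Divide by $\int|\psi|$ and let $\delta\to0$.
\end{proof}

Convex envelopes are known to inherit one-sided differential inequalities \cite{ALL97}. We need the following version.

\begin{lemma}\label{lem:hull}
For all $a\in\R^n$, $r\geq r_0$ and $\tau\geq0$,
\begin{equation}\label{eq:sub}
\phi_a(e^\tau r)\leq T_\tau\phi_a(r).
\end{equation}
For a.e. $\xi$, the function $h(\xi,\cdot)$ is locally absolutely continuous on $(r_0,\infty)$. The speed $q=\partial_rh/F\geq0$ satisfies
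\begin{equation}\label{eq:MA}
(rq)^mS_\W\leq S_{K_r}\quad\text{for a.e. }r.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1.} We show that, in the viscosity sense,
\begin{equation}\label{eq:hvisc}
r\,\partial_rh\leq F\,\big(\det A[h]/\det A[F]\big)^{1/m}.
\end{equation}
Let a smooth $\varphi$ touch $h$ from above at $(\xi_0,r_1)$, where $r_1>r_0$. Let $x_0$ maximize $x\cdot\xi_0$ over $E_{r_1}$. Then $x_0\cdot\xi\leq\varphi(\xi,r_1)$ with equality at $\xi_0$. So $x_0=D_\xi\varphi$ and $A[\varphi]\geq0$ at $(\xi_0,r_1)$. We may assume $\partial_r\varphi>0$ there. Then $x_0\notin E_r$ for $r<r_1$, so $\rho(x_0)=r_1$ and $x_0\notin\overline\Omega$. By adding $\delta(|\xi|-\xi\cdot\xi_0)$ and letting $\delta\to0$ at the end, we may also assume $A[\varphi]>0$.

The map $(\xi,r)\mapsto D_\xi\varphi$ from $\Sp\times\R$ to $\R^n$ has Jacobian $\partial_r\varphi\det A[\varphi]>0$. Let $(\xi(x),\chi(x))$ be its inverse near $x_0$. Since $\rho$ is continuous at $x_0$,
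\[
\varphi(\xi(x),\chi(x))=x\cdot\xi(x)\leq h(\xi(x),\rho(x))\leq\varphi(\xi(x),\rho(x)).
\]
Thus $\chi$ touches $\rho$ from below at $x_0$. We have $D\chi=\xi/\partial_r\varphi$ and $H[\chi]=\tr(A[F]A[\varphi]^{-1})$. Lemma \ref{lem:visc} and the arithmetic-geometric mean inequality give \eqref{eq:hvisc}.

A second use of that inequality gives $r\partial_rh\leq\frac Fm\tr(A[F]^{-1}A[h])$. This says that $r\partial_r\phi_a\leq\LL\phi_a$ in the viscosity sense. Comparison with the classical solution proves \eqref{eq:sub}.

\textbf{Step 2.} After a rotation, use the chart $g(p,r)=h((p,1),r)$, $G(p)=F(p,1)$, where $p\in\R^m$. Then \eqref{eq:hvisc} becomes $\partial_rg\leq b\,(\det D_p^2g)^{1/m}$, with the continuous coefficient $b=r^{-1}G(\det D^2G)^{-1/m}$. Let $Q$ be a compact box in $\R^m\times(r_0,\infty)$ and $b_Q=\max_Qb$. For each constant symmetric matrix $M>0$ with $\det M=1$,
\begin{equation}\label{eq:heat}
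\partial_rg\leq\frac{b_Q}m\tr(MD_p^2g)
\end{equation}
holds inside $Q$ in the viscosity sense. This is a heat inequality with constant coefficients, so it also holds in distributions \cite{Is95}.

On a smaller box $Q'$, the mollifications $g_\delta$ satisfy \eqref{eq:heat}. They are convex in $p$ and nondecreasing in $r$. Minimizing over $M$, we obtain
\[
(\partial_rg_\delta)^n\leq b_Q^m\,\partial_rg_\delta\det D_p^2g_\delta .
\]
The product $\partial_rg_\delta\det D_p^2g_\delta$ is the Jacobian of the map
\[
(p,r)\longmapsto(D_pg_\delta,\ g_\delta-p\cdot D_pg_\delta),
\]
whose image is bounded independently of $\delta$. This map is injective where its Jacobian is positive. Indeed, suppose that two such points $(p_1,r_1)$ and $(p_2,r_2)$ have the same tangent affine function. If $r_1<r_2$, convexity gives $g_\delta(p_2,r_1)\geq g_\delta(p_2,r_2)$, contrary to $\partial_rg_\delta(p_2,r_2)>0$. If $r_1=r_2$, then $D_p^2g_\delta>0$ forces $p_1=p_2$.

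So $\partial_rg_\delta$ is bounded in $L^n(Q')$. Hence $\partial_rg\in L^n_{\rm loc}$, which proves the absolute continuity. For a.e. $r$, \eqref{eq:heat} now holds between measures in $p$, for a countable dense set of matrices $M$ and all rational boxes. Take absolutely continuous parts, minimize over $M$ and shrink the boxes. This shows that \eqref{eq:hvisc} holds a.e., with $A[h]$ the Alexandrov Hessian. The area formula gives $\det A[h]\,d\xi\leq S_{K_r}$, and \eqref{eq:MA} follows.
\end{proof}

The next lemma transfers \eqref{eq:MA} from the hull to the level set itself.

\begin{lemma}\label{lem:contact}
For a.e. $r>r_0$ there is a set $\Gamma_r\subset\partial^*E_r\cap\{\rho=r\}$ on which $x\cdot\nu=h(\nu,r)$ and $|D\rho|^{-1}=q(\nu,r)F(\nu)$, and such that
\begin{equation}\label{eq:contact}
\int_{\Gamma_r}g(\nu)F(\nu)\,d\HH^m\geq n|\W|\,r^m\int g\,q^m\,d\sigma
\end{equation}
for every Borel function $g\geq0$ on $\Sp$.
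\end{lemma}
\begin{proof}
Call a point of $\{\rho=r\}$ regular if $\rho$ is differentiable there, $D\rho\neq0$, and the point lies in $\partial^*E_r$ with $\nu=D\rho/|D\rho|$. By the coarea formula, for a.e. $r$, $\HH^m$-a.e. point of $\{\rho=r\}$ is regular.

Let $\Sigma_r$ be the set of $\xi\in\Sp$ at which $h(\cdot,r)$ is differentiable and $\partial_rh(\xi,r)$ exists and is positive. For $\xi\in\Sigma_r$, the face of $K_r$ with normal $\xi$ is a single point $x(\xi)\in E_r$. Since $\partial_rh>0$, we have $\rho(x(\xi))=r$. Let $\Gamma_r$ consist of the regular points among the $x(\xi)$.

The function $x\mapsto h(\xi,\rho(x))-x\cdot\xi$ is nonnegative and vanishes at $x(\xi)$. If this point is regular, then $\partial_rh\,D\rho=\xi$ there. So $\nu=\xi$, and the two identities follow. By the definition of $S_{K_r}$, the image of $\HH^m|_{\Gamma_r}$ under $\nu$ is $S_{K_r}|_{\Sigma_r}$. For a.e. $r$ we have $q=0$ a.e. outside $\Sigma_r$, so \eqref{eq:MA} gives \eqref{eq:contact}.
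\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We already know that $y\geq0$. Since $P_F(E_r)=n|\W|r^m$, the choice $g=1$ in \eqref{eq:contact} gives $\int q^m\,d\sigma\leq1$. By Lemma \ref{lem:hull}, $y$ is locally absolutely continuous on $(r_0,\infty)$, and H\"older's inequality gives $y'=\int q\,d\sigma-1\leq0$. Finally, $y$ is right-continuous at $r_0$.
\end{proof}

The choice $g=q$, together with the coarea formula, gives
\[
|E_{r_2}|-|E_{r_1}|\geq n|\W|\int_{r_1}^{r_2}r^m\int q^n\,d\sigma\,dr .
\]
For $q\geq0$ we have $q^n\geq1+n(q-1)+(q-1)^2$. Also $\int(q-1)\,d\sigma=y'\leq0$ and $y\geq0$. Hence, for $r_0\leq r_1\leq r_2$,
\begin{equation}\label{eq:volume}
\DD(r_2)+n\int_{r_1}^{r_2}r^m\|q-1\|_2^2\,dr\leq\DD(r_1)+n^2r_2^m\,y(r_1).
\end{equation}
We use this to show that both deficits are of higher order than $\omega$.

\begin{lemma}\label{lem:super}
If $\omega(s)\leq\eps\leq1/2$, then $y(r)/r+\DD(r)/r^n\leq C\eps^{3/2}$ for all $r\geq2s$.
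\end{lemma}
\begin{proof}
Translate so that $\omega(s;0)\leq\eps$. Then $y(s)\leq\eps s$ and $\DD(s)\leq n\eps s^n$. By \eqref{eq:volume}, there is $r_1\in(s,2s)$ at which $\|q-1\|_2\leq C\eps^{1/2}$, and at which Lemma \ref{lem:contact} and the perimeter identity hold. Rescale so that $r_1=1$, and write $E=E_1$, $\Gamma=\Gamma_1$, $\phi=\phi_0(1)$. Since $q^m\geq1-m|q-1|$, \eqref{eq:contact} gives
\[
\int_{\partial^*E\setminus\Gamma}F(\nu)\,d\HH^m\leq C\eps^{1/2}|\W|.
\]

Consider the Lipschitz vector field
\[
Y(x)=\Big(1-\frac{(1-\eps)^n}{F^\circ(x)^n}\Big)_+x .
\]
It vanishes in $\W_{1-\eps}$ and has divergence $n$ outside. On $\partial^*E$ we have $|Y\cdot\nu|\leq C\eps F(\nu)$. On $\Gamma$ we have $F^\circ(x)\geq x\cdot\nu/F(\nu)=1+\phi(\nu)$. Therefore $Y\cdot\nu\geq g(\nu)F(\nu)$ on $\Gamma$, where
\[
0\leq g:=(1+\phi)\Big(1-\frac{(1-\eps)^n}{(1+\phi)^n}\Big)=n(\phi+\eps)+O(\eps^2).
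\]
Apply the divergence theorem on $E$, divide by $n|\W|$ and use \eqref{eq:contact}:
\[
1-\DD(1)-(1-\eps)^n\geq\int g\,q^m\,d\sigma-C\eps^{3/2}\geq n(y(1)+\eps)-C\eps^{3/2}.
\]
The left-hand side is at most $n\eps-\DD(1)$, so $\DD(1)+ny(1)\leq C\eps^{3/2}$. Theorem \ref{thm:mono} and \eqref{eq:volume} give the claim for all larger radii.
\end{proof}

\section{Estimates independent of the anisotropy}\label{sec:uniform}
\subsection{The linearized operator}
The lower bound in the next lemma is the Reilly formula argument of \cite{KM22}, applied to functions that need not be even.

\begin{lemma}\label{lem:gap}
Every Minkowski norm satisfies \eqref{eq:murange}. In particular $\mu\leq4$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{Mi21}, $-m\LL$ has a nonconstant even eigenfunction with eigenvalue at most $2n$. It is orthogonal to $1$ and to the odd functions $\xi_i/F$. This gives the upper bound.

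For the lower bound, John's theorem lets us assume $|\xi|\leq F(\xi)\leq\sqrt n|\xi|$. Let $\psi=\Pi\psi$ be an eigenfunction for $\mu$, and put $f=(F\psi)\circ\nu$ on $\partial\W$. Then $\int_{\partial\W}f=0$ and $\int_{\partial\W}f\nu/F(\nu)=0$. Solve $\Delta v=0$ in $\W$ with $\partial_\nu v=f$. Let $\mathrm{II}$ be the second fundamental form of $\partial\W$, which is $A[F]^{-1}$ in the Gauss parametrization. Reilly's formula, completion of the square and integration by parts give
\begin{align*}
\int_\W|D^2v|^2&=\int_{\partial\W}\big(2\nabla f\cdot\nabla v-\mathrm{II}(\nabla v,\nabla v)-f^2\tr\mathrm{II}\big)
\leq\int_{\partial\W}\big(\mathrm{II}^{-1}(\nabla f,\nabla f)-f^2\tr\mathrm{II}\big)\\
&=-\int F\psi\,\tr\big(A[F]^{-1}A[F\psi]\big)\,dS_\W=m(\mu-1)\int_{\partial\W}\frac{f^2}{F(\nu)}.
\end{align*}
Let $Y=Dv-b$, where $b$ is the mean of $Dv$ over $\W$. The Payne--Weinberger inequality \cite{PW60} gives $\int_\W|Y|^2\leq4n\pi^{-2}\int_\W|D^2v|^2$. Since $x\cdot\nu=F(\nu)\geq1$ on $\partial\W$,
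\begin{align*}
\int_{\partial\W}\frac{f^2}{F(\nu)}&\leq\int_{\partial\W}\frac{(f-b\cdot\nu)^2}{F(\nu)}\leq\int_{\partial\W}|Y|^2\,x\cdot\nu\\
&=\int_\W\big(n|Y|^2+2D^2v(x,Y)\big)\leq\Big(\frac{4n^2}{\pi^2}+\frac{4n}\pi\Big)\int_\W|D^2v|^2 .
\end{align*}
The last constant is at most $n(n+1)$. Hence $\mu-1\geq1/(n^3-n)$.
\end{proof}

\begin{lemma}\label{lem:linABP}
For every continuous $\phi$ and every $\theta\in(0,1)$,
\[
\|T_1\phi\|_\infty\leq\theta\|\phi\|_\infty+C_\theta\|\phi\|_1 .
\]
\end{lemma}
\begin{proof}
We may assume that $\phi$ is smooth, that $\|\phi\|_\infty=1$, and that $T_1\phi(\xi_0)<-\theta$ at some point. It then suffices to prove $\|\phi\|_1\geq c\,\theta^{n+1}$. For $0\leq\tau\leq1$ put $k(\tau)=2-(2-\theta)\tau$ and $g=(e^\tau T_\tau\phi+k)F$. By \eqref{eq:L},
\begin{equation}\label{eq:gABP}
\frac1m\tr\big(A[F]^{-1}A[g]\big)-\frac{\partial_\tau g}F=k-k'\leq4 .
\end{equation}

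Let $b\in\W_{\theta/2}$. The function $g-b\cdot\xi$ is positive at $\tau=0$ and negative at $(\xi_0,1)$. At a zero with the least $\tau$,
\[
D_\xi g=b,\qquad A[g]\geq0,\qquad\partial_\tau g\leq0,\qquad T_\tau\phi\leq-\theta/(2e).
\]
By \eqref{eq:gABP}, the Jacobian of $(\xi,\tau)\mapsto D_\xi g$ at such a point is $|\partial_\tau g|\det A[g]\leq4^nF\det A[F]$. The area formula gives
\[
(\theta/2)^n|\W|\leq4^nn|\W|\int_0^1\sigma\big(\{|T_\tau\phi|\geq\theta/(2e)\}\big)\,d\tau\leq C\theta^{-1}|\W|\,\|\phi\|_1 .\qedhere
\]
\end{proof}

\subsection{A local maximum principle for the flow}
The convex hull does not detect dents in $E_r$. The next lemma bounds their depth linearly in terms of their volume.

\begin{lemma}\label{lem:ABP}
Let $\mathcal A=\{1\leq F^\circ\leq4\}$ and $0<\eps\leq1/100$. Suppose that $\overline\Omega\subset\W$ and that $\rho\leq F^\circ+\eps$ on $\mathcal A$. Then, for every $\theta\in(0,1)$,
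\[
\rho-F^\circ\leq\theta\eps+\frac{C_\theta}{|\W|}\int_{\mathcal A}(\rho-F^\circ)_+\,dx\qquad\text{on }\{5/2\leq F^\circ\leq3\}.
\]
\end{lemma}
\begin{proof}
Suppose that $s_0=F^\circ(x_0)\in[5/2,3]$ and $\rho(x_0)>s_0+\theta\eps$. It suffices to show that the integral is at least $c\,\theta^{n+1}\eps|\W|$. Put $\delta=\theta\eps/8$ and
\[
\beta(s)=s+4\delta+2\eps(s_0-s)=\alpha s+k,\qquad\alpha=1-2\eps,\quad0<k\leq7\eps .
\]
Let $\mathcal A'=\{3/2\leq F^\circ\leq7/2\}$ and $Z=\{x\in\mathcal A':\rho-F^\circ\geq2\delta\}$.

\textbf{Step 1.} Let $\chi$ be smooth, with $|\chi-\rho|\leq\delta/2$ near $\mathcal A'$. We claim that
\begin{equation}\label{eq:area}
\delta^n|\W|\leq\int_Zj[\chi]\,dx,\qquad j[\chi]=\Big(\frac{F(D\chi)}\alpha-1\Big)_+\Big(1-\frac{\beta^{-1}(\chi)H[\chi]}m\Big)_+^m,
\end{equation}
where $j[\chi]=0$ if $F(D\chi)\leq\alpha$.

Let $b\in\W_\delta$. Then $\chi<\beta(2)$ on $\partial\W_2(b)$, while $\chi(x_0)>s_0+5\delta\geq\beta(F^\circ(x_0-b))$. So there is a least $s\in(2,s_0+\delta]$ with $\max_{\partial\W_s(b)}\chi=\beta(s)$. Let $x$ be a maximum point. Then $\rho(x)-F^\circ(x)\geq\beta(s)-s-3\delta/2\geq2\delta$, so $x\in Z$.

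At $x$ we have $D\chi=\lambda DF^\circ(x-b)$, and $\lambda\geq\alpha$ by the minimality of $s$. Moreover $D^2\chi\leq\lambda D^2F^\circ(x-b)$ on the hyperplane $V=D\chi^\perp$. By \eqref{eq:dual}, $\lambda=F(D\chi)$ and $b=\Phi(x)$, where
\[
\Phi=\mathrm{id}-\beta^{-1}(\chi)\,DF(D\chi).
\]
The derivative $D^2F(D\chi)D^2\chi$ of $DF(D\chi)$ has range in $V$. Its restriction to $V$ has real eigenvalues $\kappa_1,\dots,\kappa_m$ with sum $H[\chi]$. Differentiating \eqref{eq:dual} along $V$ shows that $D^2F(D\chi)\,\lambda D^2F^\circ(x-b)=s^{-1}I$ on $V$. Hence $\kappa_i\leq1/s$.

The map $D\Phi(x)$ preserves $V$, has eigenvalues $1-s\kappa_i\geq0$ there, and acts on $\R^n/V$ as multiplication by $1-\lambda/\alpha$. The arithmetic-geometric mean inequality gives $|\det D\Phi(x)|\leq j[\chi](x)$. Since $\Phi$ maps the contact points onto $\W_\delta$, the area formula proves \eqref{eq:area}.

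\textbf{Step 2.} We regularize as in Jensen's work \cite{Je88}. Let
\[
\hat u(x)=\max_{x'\in\mathcal A}\Big(u(x')-\frac{|x-x'|^2}{2\eta}\Big),\qquad\hat\rho=r_0e^{\hat u/m}.
\]
Fix $\eta>0$ so small that, near $\mathcal A'$, $|\hat\rho-\rho|\leq\delta/4$ and the maximum is attained in the interior of $\mathcal A$. There $\hat\rho$ is Lipschitz and semiconvex. The equation for $u$ is invariant under translations and addition of constants. So Lemma \ref{lem:visc} gives $H[\hat\rho]\geq mF(D\hat\rho)/\hat\rho$ a.e. on $\mathcal A'\cap\{D\hat\rho\neq0\}$.

Apply \eqref{eq:area} to mollifications $\chi_i$ of $\hat\rho$. Their gradients are bounded and their Hessians are bounded below, so $j[\chi_i]$ is bounded uniformly in $i$. Also $j[\chi_i]\to j[\hat\rho]$ a.e. By dominated convergence, \eqref{eq:area} holds for $\hat\rho$.

On $Z$, put $s=\beta^{-1}(\hat\rho)\geq1$ and $\lambda=F(D\hat\rho)$. Then
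\[
j[\hat\rho]\leq\Big(\frac\lambda\alpha-1\Big)_+\Big(1-\frac{s\lambda}{\alpha s+k}\Big)_+^m .
\]
This vanishes unless $\alpha<\lambda<\alpha+k/s$, and in that case each bracket is at most $8\eps$. Therefore
\[
\delta^n|\W|\leq(8\eps)^n|Z|\leq\frac{(8\eps)^n}{2\delta}\int_{\mathcal A}(\rho-F^\circ)_+\,dx,
\]
which is the required bound.
\end{proof}

\section{Sharp asymptotic behaviour of the weak flow}\label{sec:main}
We first treat flows that are already close to a Wulff shape.

\begin{proposition}\label{prop:decay}
There is $\eps_*=\eps_*(n)>0$ with the following property. If $F$ is a Minkowski norm and $\omega(s)\leq\eps\leq\eps_*$ for some $s\geq r_0$, then there is $a\in\R^n$ such that
\[
\omega(r;a)\leq C\eps\,(s/r)^{\mu}\qquad\text{for all }r\geq s.
\]
\end{proposition}
\begin{proof}
Put $s_k=e^ks$ and choose $a_k$ with $\omega_k:=\omega(s_k)=\omega(s_k;a_k)$. The number $N_k=\|\Pi\phi_a(s_k)\|_2$ does not depend on $a$, and $N_k\leq\omega_k\leq\eps$.

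\textbf{Step 1. Linearization.} By \eqref{eq:sub}, the function $T_1\phi_{a_k}(s_{k+1})-\phi_{a_k}(s_{k+2})$ takes values in $[0,2\omega_k]$. Its integral is at most $y(s_{k+1})/s_{k+1}$, which is at most $C\omega_k^{3/2}$ by Lemma \ref{lem:super}. So its $L^2$ norm is at most $C\omega_k^{5/4}$, and
\begin{equation}\label{eq:rec1}
N_{k+2}\leq e^{-\mu}N_{k+1}+C\omega_k^{5/4}.
\end{equation}

\textbf{Step 2. Return to the uniform norm.} We show that, for small $\eps_*$ and some $C_1=C_1(n)$,
\begin{equation}\label{eq:rec2}
\omega_{k+3}\leq\tfrac12e^{-12}\omega_k+C_1N_{k+1}.
\end{equation}
We may assume $\omega_k>0$. Rescale so that $s_{k+1}=1$. Choose $b$ so that $\phi_b(1)$ is orthogonal to the $\xi_i/F$. By \eqref{eq:linear}, $F^\circ(b-a_k)\leq n\omega_k$. Translate so that $b=0$. Then
\[
\omega(r;0)\leq(n+1)\omega_k\ \text{ for }r\geq1,\qquad\overline\Omega\subset E_{1/e}\subset\W .
\]
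Put $\eta=N_{k+1}+\omega_k^{3/2}$. Since $\phi_0(1)=y(1)+\Pi\phi_0(1)$, Lemma \ref{lem:super} gives $\|\phi_0(1)\|_1\leq C\eta$. By \eqref{eq:sub} and Lemma \ref{lem:linABP},
\begin{equation}\label{eq:outer}
\phi_0(r)\leq C\theta\omega_k+C_\theta\eta\qquad\text{for }r\geq e.
\end{equation}
This is the outer inclusion.

For the inner one, \eqref{eq:sub} gives $\int\phi_0(r)_+\,d\sigma\leq C\eta$ for $r\geq1$. So the convex hull of $E_r\cup\cW_r$ has $w\leq(1+C\eta)r$. By \eqref{eq:AF} and Lemma \ref{lem:super},
\[
|\W_r\setminus E_r|\leq\big((1+C\eta)^nr^n-r^n+\DD(r)\big)|\W|\leq C\eta\,r^n|\W| .
\]
The bound on $\omega(r;0)$ gives $\rho\leq F^\circ+C\omega_k\leq F^\circ+1$ on $\mathcal A$, and $\rho\leq3$ on $\W_{5/2}$. Hence
\[
\int_{\mathcal A}(\rho-F^\circ)_+\,dx\leq\int_1^5|\W_r\setminus E_r|\,dr\leq C\eta|\W| .
\]
Lemma \ref{lem:ABP} now yields $\W_3\subset E_{3+\kappa}$, where $\kappa=\min\{1,C\theta\omega_k+C_\theta\eta\}$. This inclusion persists, so $\W_{(1-\kappa/3)r}\subset E_r$ for $r\geq4$.

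Together with \eqref{eq:outer} at $r=e^2$, this gives $\omega_{k+3}\leq C\theta\omega_k+C_\theta(N_{k+1}+\omega_k^{3/2})$. Choosing first $\theta$ and then $\eps_*$ proves \eqref{eq:rec2}.

\textbf{Step 3. Iteration.} Let $M=e^{12}(4C_1+1)$. We claim that $\omega_k\leq M\eps e^{-\mu k}$ for all $k$. This holds for $k\leq2$ because $\mu\leq4$. Suppose it holds up to the index $k+2$. Summing \eqref{eq:rec1} gives
\[
e^{\mu k}N_{k+1}\leq\eps+C(M\eps)^{5/4}\sum_{j\geq0}e^{-\mu j/4}\leq2\eps
\]
if $\eps_*$ is small. Then \eqref{eq:rec2} gives $e^{\mu(k+3)}\omega_{k+3}\leq M\eps/2+2e^{12}C_1\eps\leq M\eps$, and the claim follows.

Comparing the Wulff shapes centred at $a_k$ and $a_{k+1}$ at radius $s_{k+1}$, we find
\[
F^\circ(a_{k+1}-a_k)\leq2\omega_ks_{k+1}\leq C\eps s\,e^{-(\mu-1)k}.
\]
Since $\mu-1\geq n^{-3}$, the $a_k$ converge to a point $a$, and $F^\circ(a-a_k)\leq C\eps s_ke^{-\mu k}$. Thus $\omega(s_k;a)\leq C\eps e^{-\mu k}$. The monotonicity of $\omega(\cdot\,;a)$ covers the remaining radii.
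\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The estimate for Minkowski norms.} Comparison with a Wulff solution gives $E_{r_0}\subset\cW_R$. By Theorem \ref{thm:mono} and \eqref{eq:volume},
\begin{equation}\label{eq:coarse}
y(r)\leq R,\qquad\DD(r)\leq R^n+n^2Rr^m .
\end{equation}
We also need the density estimate
\begin{equation}\label{eq:density}
|\W_s(x)\setminus E_r|\geq2^{-n}|\W_s|\qquad\text{for }x\notin E_r,\ s>0 .
\end{equation}
To prove it, let $V(s)>0$ be the left-hand side. Lemma \ref{lem:basic}, with competitor $E_r\cup\W_s(x)$, gives $P_F(\W_s(x)\setminus E_r)\leq2V'(s)$ for a.e. $s$. By Wulff's inequality, $n|\W|^{1/n}V^{m/n}\leq2V'$, and integration gives \eqref{eq:density}.

We claim that $\omega(\Lambda R)\leq\eps_*$ for some $\Lambda=\Lambda(n)\geq1$. Otherwise, after scaling, there are Minkowski norms $F_j$ and flows with $R_j\to0$ and $\omega(1)>\eps_*$. Write $\W^j,E^j,K^j$ for the sets at radius $1$. After linear changes of variables and passing to a subsequence, John's theorem gives $F_j\to F$ for some norm $F$. The sets $K^j$ meet $\W^j_{R_j}$, so they are uniformly bounded by \eqref{eq:linear} and \eqref{eq:coarse}. We may assume $K^j\to K$.

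By \eqref{eq:coarse}, $w(K)=1$ and $|K|\geq\lim|E^j|=|\W|$. The equality case of \eqref{eq:AF} gives $K=\cW_1(b)$ for some $b$, and so $|K^j\setminus E^j|\to0$. For large $j$,
\[
\W^j_{1-\eps_*/2}(b)\subset K^j\subset\cW^j_{1+\eps_*}(b).
\]
Then \eqref{eq:density} with $s=\eps_*/2$ forces $\W^j_{1-\eps_*}(b)\subset E^j$. This contradiction proves the claim.

Proposition \ref{prop:decay} now gives a point $a$ with $\omega(r;a)\leq C(R/r)^\mu$ for $r\geq\Lambda R$. Since $\Omega\subset E_{\Lambda R}\cap\W_R$, we have $F^\circ(a)\leq CR$. If $F^\circ(x)/R$ is large, then so is $\rho(x)/R$. Moreover $x\in E_{\rho(x)}$, and $x\notin E_r$ for $r<\rho(x)$. Hence
\[
\Big|\frac{F^\circ(x-a)}{\rho(x)}-1\Big|\leq C\Big(\frac R{\rho(x)}\Big)^\mu .
\]
As $u=m\log\rho+\gamma$, this proves \eqref{eq:main}.

\textbf{Step 2. Slow solutions for Minkowski norms.} We construct a convex domain with $\W_{1/2}\subset\Omega\subset\W_2$ whose flow satisfies
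\begin{equation}\label{eq:lower}
|\W_r(a)\setminus E_r|\geq c\,r^{-\mu}|\W_r|\qquad\text{for all }a\in\R^n,\ r\geq1 .
\end{equation}
Let $\psi=\Pi\psi$ be an eigenfunction for $\mu$ with $\|\psi\|_\infty=1$. Lemma \ref{lem:linABP} with $\theta=e^{-4}/2$ gives $\|\psi\|_2\geq\|\psi\|_1\geq c$. For a small $\eps=\eps(n)$ put
\[
g=(1+\eps\psi)F,\qquad K=\{x:\ x\cdot\xi\leq g(\xi)\text{ for all }\xi\},\qquad\Omega=\operatorname{int}K .
\]
Then $\W_{1-\eps}\subset K\subset\cW_{1+\eps}$. The function $g$ need not be convex, because $\eps$ is independent of $F$.

At a point $x\in\partial K$ with a unique normal $\xi$ we have $x\cdot\xi=g(\xi)$. Hence $x=Dg(\xi)$ and $A[g](\xi)\geq0$. By the area formula and the arithmetic-geometric mean inequality, $S_K=JS_\W$, where
\[
J=0\ \text{ on }\{h_K<g\},\qquad J\leq(1+\eps(1-\mu)\psi)^m\leq1+C\eps .
\]
On the other hand, $\int J\,d\sigma=r_0^m\geq(1-\eps)^m$. So $\|J-1\|_1\leq C\eps$ and $\sigma(\{h_K<g\})\leq C\eps$. Since $\int\psi\,d\sigma=0$,
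\[
r_0^n\geq\frac{|K|}{|\W|}=\int(1+\eps\psi)J\,d\sigma\geq r_0^m-C\eps^2 .
\]
Therefore $1-C\eps^2\leq r_0\leq w(K)\leq1$.

Since $\partial\W$ is smooth, each point outside $K$ lies outside some closed Wulff shape containing $K$. By comparison, $E_{r_0}=K$, so $y(r_0)\leq C\eps^2$. Proposition \ref{prop:decay} gives $\omega(r)\leq C\eps r^{-\mu}$. Using Theorem \ref{thm:mono} for $r\leq2r_0$ and Lemma \ref{lem:super} for $r\geq2r_0$, we get
\begin{equation}\label{eq:ydecay}
y(r)/r\leq C\eps^{3/2}r^{-3\mu/2}\qquad\text{for }r\geq r_0 .
\end{equation}

The coefficient $I(r)=\int\phi_a(r)\psi\,d\sigma$ does not depend on $a$. Since $\|(h_K-g)/F\|_1\leq C\eps^2$, we have $I(r_0)\geq c\eps$. The function $T_\tau\phi_a(r)-\phi_a(e^\tau r)$ is nonnegative with integral at most $y(r)/r$, so
\[
I(e^\tau r)\geq e^{-\mu\tau}I(r)-y(r)/r .
\]
Iterate this with steps $\tau=1$ and a final shorter step. By \eqref{eq:ydecay},
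\[
r^\mu\big(I(r)-y(r)/r\big)\geq c\eps-C\eps^{3/2}.
\]
We fix $\eps$ so that the right-hand side is positive. For every $a$, the negative part of $\phi_a(r)$ then satisfies
\[
2\int\phi_a(r)_-\,d\sigma=\|\phi_a(r)\|_1-y(r)/r\geq I(r)-y(r)/r\geq c\,r^{-\mu}.
\]
If $K_r\cap\cW_r(a)$ is empty, \eqref{eq:lower} is trivial. Otherwise this set has $w\leq r(1-\int\phi_a(r)_-\,d\sigma)$, and \eqref{eq:lower} follows from \eqref{eq:AF}.

\textbf{Step 3. Arbitrary norms.} Let $F$ be any norm and let $F_j\to F$ be Minkowski norms. Put $\mu^+=\limsup\mu(F_j)$ and $\mu^-=\liminf\mu(F_j)$.

Fix a Lipschitz domain $\Omega\subset\W_R$. The flows $u_j$ for $F_j$ converge to $u$ in $L^1_{\rm loc}$ by Lemma \ref{lem:compare}, and $\gamma_j\to\gamma$ by \eqref{eq:cap}. The centres $a_j$ from Step 1 are bounded. Passing to a subsequence, we obtain \eqref{eq:main} for $F$ with exponent $\mu^+$.

Next take the domains $\Omega_j$ from Step 2. Along a subsequence, $\mu(F_j)\to\mu^-$ and $\Omega_j$ converges to a convex domain $\Omega\ni0$. For each $\delta>0$ and large $j$ we have $(1-\delta)\Omega\subset\Omega_j\subset(1+\delta)\Omega$. By scaling and both parts of Lemma \ref{lem:compare}, the $F_j$-flows from $\Omega_j$ converge in $L^1_{\rm loc}$ to the $F$-flow from $\Omega$. The numbers $r_0$ converge as well. So the limit flow satisfies \eqref{eq:lower} with exponent $\mu^-$, for a.e. $r\geq1$ and every $a$.

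For this flow, the left-hand side of \eqref{eq:main} cannot be $o(F^\circ(x)^{-\mu^-})$ for any $a$, since that would give $|\W_r(a)\setminus E_r|=o(r^{n-\mu^-})$. But \eqref{eq:main} holds with exponent $\mu^+$. Hence $\mu^+=\mu^-$.

Thus $\mu(F_j)$ converges for every approximating sequence. Interlacing two sequences shows that the limit depends only on $F$, and that it agrees with the original definition for Minkowski norms. Call it $\mu(F)$. A diagonal argument shows that this extension is continuous, and \eqref{eq:murange} passes to the limit. We have proved (i) and (ii) with this exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
We first show that $u$ is unbounded below on each component $U$ of each set $\{u<t\}$. If not, put $t'=\min\{t,\inf_Uu+1/2\}$ and $v=(t'-u)_+1_U$. Test \eqref{eq:weak} with $\zeta v$, where $0\leq\zeta\leq1$ is smooth and vanishes near the origin. This gives $\int\zeta F(Dv)\leq\int F(D\zeta)$. As $n\geq2$, we can let $\zeta\to1$ with $\int F(D\zeta)\to0$. So $v$ is constant, which is absurd.

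The level sets are compact, so $u$ has a limit in $[-\infty,\infty]$ at the origin. By the above, this limit is $-\infty$, and the sets $\{u<t\}\cup\{0\}$ are open and connected. Given $t\in\R$ and $\eta>0$, choose a smooth domain $\Omega$ with
\[
\{u\leq t\}\cup\{0\}\subset\Omega\subset\{u<t+\eta\}\cup\{0\}.
\]
By Lemma \ref{lem:compare}, its flow $u_\Omega$ satisfies $(u-t)_+-\eta\leq u_\Omega\leq(u-t)_+$. As $t\to-\infty$ we have $\Omega\subset\W_R$ with $R\to0$. The constant in \eqref{eq:main} is independent of $\Omega$. So the oscillation of $u-m\log F^\circ$ on any compact subset of $\R^n\setminus\{0\}$ is at most $\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
By continuity it suffices to prove the lower bound for Minkowski norms. Let $\psi=\Pi\psi$ be an eigenfunction for $\mu$. For small $|s|$, take the body with support function $(1+s\psi)F$ and translate its centroid to the origin. The new support function is $Fe^{p_s}$, where $p_s=s(\psi+\ell)+O(s^2)$ in $C^2$ and $\ell$ is a linear combination of the $\xi_i/F$.

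For $p$ small in $C^2$, let $\Phi(p)$ be the logarithm of the volume of the body with support function $Fe^p$. By \eqref{eq:logBM}, $2\Phi((p_s+p_{-s})/2)\geq\Phi(p_s)+\Phi(p_{-s})$. So the second variation of $\Phi$ at $0$ in the direction $\phi=\psi+\ell$ is nonpositive. Since $\int\phi\,d\sigma=0$, this means
\[
0\geq n\|\phi\|_2^2+m\int\phi\,\LL\phi\,d\sigma=(n-m\mu)\|\psi\|_2^2+\|\ell\|_2^2 .
\]
Hence $\mu\geq n/m$.

By \cite{KM22}, the cube is a limit of Wulff shapes of Minkowski norms for which the first nonzero even eigenvalue of $-\LL$ tends to $n/m$. That eigenvalue is at least $\mu$, so continuity gives $\mu\leq n/m$ for the cube. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
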